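\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\glf}{\mathfrak{gl}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite-dimensionality criterion for root derivations]{A short proof of the finite-dimensionality criterion\\ for Lie algebras of root derivations}
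\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13N15, 17B66; Secondary 14L30, 14M25}
\keywords{Torus action, Demazure root, derivation, Lie algebra}

\begin{abstract}
A theorem of Arzhantsev, Liendo and Stasyuk determines when finitely many root derivations on a variety with a torus action generate a finite-dimensional Lie algebra. We give a short self-contained proof, which works at once over the ground field and over the field of invariant rational functions and needs no information on the structure of the Lie algebra. It applies to every fan, and shows how the criterion has to be amended when the rays of the fan do not span the ambient space.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\KK$ is an algebraically closed field of characteristic zero. Let an algebraic torus $\TT$ with character lattice $M$ act faithfully on a normal variety $X$ over $\KK$. The function field of $X$ has the form $K_0(M)$, where $K_0=\KK(X)^{\TT}$. An action of the additive group $\GA$ on $X$ is \emph{vertical} if it is normalized by $\TT$ and fixes $K_0$ pointwise. Such actions were described by Demazure~\cite{De} for toric varieties, by Liendo~\cite{Li} for affine varieties, and by Arzhantsev, Liendo and Stasyuk~\cite{ALS} for semiaffine varieties. Their infinitesimal generators are \emph{root derivations}. These act by
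$$
\chi^u\mapsto\langle\rho,u\rangle\, f\chi^{u},\qquad f=\phi\chi^e,
$$
where $\phi\in K_0^\times$ and $e\in M$ is a Demazure root associated with a ray $\rho$ of a fan $\Sigma$ attached to $X$. We call $f$ the \emph{coefficient} of the derivation.

Root derivations $D_1,\ldots,D_l$ form a \emph{cyclic} set if $\langle\rho_{i+1},e_i\rangle>0$ for all $i$ modulo $l$. The purpose of this paper is to give a simple proof of the finite-dimensionality criterion \cite[Theorem~5.1]{ALS}. We prove it in the following form; the full statement is Theorem~\ref{main}.

\begin{theorem*}
Let $F$ be one of the fields $\KK$ and $K_0$. A finite set $\DD$ of root derivations generates a finite-dimensional Lie algebra over $F$ if and only if, for every cyclic subset of $\DD$, the product of the coefficients belongs to $F$.
\end{theorem*}

In \cite{ALS} the condition is that all cyclic subsets be \emph{simple}, for $F=\KK$, or \emph{almost simple}, for $F=K_0$. This is equivalent to our condition whenever the rays of $\Sigma$ span the ambient space. For other fans one has to add that the roots of every cyclic subset sum to zero. This property is used in the proof of \cite[Proposition~5.10]{ALS}, and Example~\ref{torus} shows that the criterion fails without it.

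The original proof of necessity treats cyclic sets of two elements and reduces longer ones to these by induction; a further argument handles $F=\KK$. Sufficiency is obtained by assembling the Lie algebra from a semisimple part and a nilpotent ideal. Arzhantsev and Zaidenberg~\cite{AZ} revisited the nilpotent case for affine toric varieties. The shortest proof we know of is due to Arzhantsev, Gaifullin and Lopatkin \cite[Theorem~3.1]{AGL}. It concerns polynomial rings with $F=K_0$ and follows the same plan in four cases: cycles of length two, longer cycles, triangular derivations, and a semidirect product. For arbitrary locally finite derivations of an affine algebra, a criterion of a different, non-combinatorial kind was found recently by Belabbas~\cite{Be}.

Our proof dispenses with these cases and uses one lemma in each direction. For necessity we take a commutator identity that was applied to cyclic sets of two elements in \cite[Section~5]{ALS}, \cite[Corollary~3.2]{AZ} and \cite[Theorem~3.1]{AGL}. We observe that it carries a root derivation around a cycle of any length, and the pigeonhole principle then settles both fields $F$ together. For sufficiency we discard cycles from the multidegree of a commutator and bound what remains. Counting of this kind occurs in \cite[Lemma~5.7 and Proposition~5.10]{ALS}, for special families of commutators that are first shown to be root derivations. The new point is that the inequality behind it holds for \emph{all} nonzero commutators. So there is no need to enlarge $\DD$, to check that no new cycles appear, or to decompose the Lie algebra.

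The text is organized as follows. Section~\ref{s2} fixes the notation and compares the two forms of the criterion. The theorem is proved in Section~\ref{s3}. In Section~\ref{s4} we recover, as a consequence, the description of the Lie algebra given in \cite{ALS}. No result of the cited papers is used in the proofs. Their statements are numbered as in the arXiv versions.

\section{Root derivations and cyclic sets}\label{s2}

Let $\KK\subseteq K_0$ be a field extension, let $M$ and $N$ be dual lattices with pairing $\langle\cdot,\cdot\rangle\colon N\times M\to\ZZ$, and let $K_0(M)$ be the field of fractions of $K_0[M]=\bigoplus_{u\in M}K_0\chi^u$. A \emph{monomial of degree} $e\in M$ is an element $\phi\chi^e$ with $\phi\in K_0^\times$. For $v\in N$ we define a $K_0$-derivation $\partial_v$ of $K_0(M)$ by $\partial_v(\chi^u)=\langle v,u\rangle\chi^u$. These derivations commute and depend additively on $v$. Hence for monomials $f$ and $g$ we have
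\begin{equation}\label{bracket}
[f\partial_v,\,g\partial_{v'}]=fg\,\bigl(\langle v,\deg g\rangle\,\partial_{v'}-\langle v',\deg f\rangle\,\partial_v\bigr).
\end{equation}

Fix a fan $\Sigma$ in $N_\QQ=N\otimes\QQ$. We identify its rays with their primitive lattice vectors and write $\Sigma(1)$ for the set of rays. A \emph{Demazure root associated with} $\rho\in\Sigma(1)$ is a vector $e\in M$ that takes the value $-1$ on $\rho$ and non-negative values on all other rays. If $f$ is a monomial of such a degree $e$, then $f\partial_\rho$ is a \emph{root derivation} with ray $\rho$ and degree $e$. For a root derivation $D_i$ we always write
$$
D_i=f_i\partial_{\rho_i},\qquad f_i=\phi_i\chi^{e_i}.
$$
It is denoted by $D_{\phi_i,\rho_i,e_i}$ in \cite{ALS}. The Lie algebra generated over a subfield $F\subseteq K_0$ by a set $\DD$ of root derivations is denoted by $\Lie_F(\DD)$.

\begin{definition}[{\cite[Definition~4.2]{ALS}}]
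A nonempty set $C$ of root derivations is \emph{cyclic} if its elements can be numbered $D_1,\ldots,D_l$, with indices read modulo $l$, so that $\langle\rho_{i+1},e_i\rangle>0$ for all $i$. It is \emph{almost simple} if in addition
\begin{equation}\label{almost}
\langle\rho,e_i\rangle=\delta_{\rho,\rho_{i+1}}-\delta_{\rho,\rho_i}\qquad\text{for all } i \text{ and all }\rho\in\Sigma(1),
\end{equation}
and \emph{simple} if it is almost simple and $\phi_1\cdots\phi_l\in\KK$.
\end{definition}

For a cyclic set $C$ we put $e_C=e_1+\ldots+e_l$ and $f_C=f_1\cdots f_l=\phi_1\cdots\phi_l\,\chi^{e_C}$.

\begin{lemma}\label{dictionary}
Let $C$ be a cyclic set. Then $f_C\in K_0$ if and only if $C$ is almost simple and $e_C=0$, and $f_C\in\KK$ if and only if $C$ is simple and $e_C=0$. If $\Sigma(1)$ spans $N_\QQ$, then $e_C=0$ for every almost simple set $C$.
\end{lemma}

\begin{proof}
Clearly, $f_C\in K_0$ means that $e_C=0$. For every $i$ we have
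$$
\sum_{\rho\in\Sigma(1)}\langle\rho,e_i\rangle\ \ge\ -1+\langle\rho_{i+1},e_i\rangle\ \ge\ 0.
$$
If $e_C=0$, the left-hand sides add up to zero. Then all these inequalities are equalities, which is \eqref{almost}. This gives both equivalences. Finally, summing \eqref{almost} over $i$ shows that $e_C$ vanishes on $\Sigma(1)$.
\end{proof}

\begin{example}\label{torus}
Let $\Sigma$ consist of the faces of the cone in $\QQ^3$ spanned by $\rho_1=(1,0,0)$ and $\rho_2=(0,1,0)$. Take $e_1=(-1,1,1)$, $e_2=(1,-1,0)$ and $\phi_1=\phi_2=1$. In the coordinates $x,y,t$ given by the standard basis of $M$ we get
$$
D_1=ty\frac{\partial}{\partial x},\qquad D_2=x\frac{\partial}{\partial y}.
$$
The set $C=\{D_1,D_2\}$ is simple and has no proper cyclic subset, but $e_C\ne0$. For $H=[D_1,D_2]$ we have $(\ad H)^k(D_1)=(2t)^kD_1$, so $C$ generates an infinite-dimensional Lie algebra over both $\KK$ and $K_0$.
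\end{example}

\section{A product criterion for finite-dimensionality}\label{s3}

\begin{theorem}\label{main}
Let $\Sigma$ be any fan, let $\DD=\{D_1,\ldots,D_m\}$ be a set of root derivations of $K_0(M)$, and let $F$ be $\KK$ or $K_0$. Then
$$
\dim_F\Lie_F(\DD)<\infty\quad\Longleftrightarrow\quad f_C\in F\ \text{ for every cyclic subset } C\subseteq\DD.
$$
In particular, if $\Sigma(1)$ spans $N_\QQ$, then
\begin{enumerate}[\rm(1)]
\item $\Lie_{K_0}(\DD)$ has finite dimension exactly when all cyclic subsets of $\DD$ are almost simple;
\item $\Lie_{\KK}(\DD)$ has finite dimension exactly when all cyclic subsets of $\DD$ are simple.
\end{enumerate}
For an arbitrary fan, {\rm(1)} and {\rm(2)} hold with the additional requirement $e_C=0$ on each cyclic subset $C$.
\end{theorem}

By Lemma~\ref{dictionary}, only the displayed equivalence needs a proof. We write $L=\Lie_F(\DD)$. The first lemma moves a root derivation from one ray to another.

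\begin{lemma}\label{move}
Let $D=f\partial_\rho$ and $g\partial_\sigma$ be root derivations in $L$ with rays $\rho$ and $\sigma$, and suppose that $c=\langle\sigma,\deg f\rangle>0$. Then $a=\langle\rho,\deg g\rangle\ge0$, and $f^{a+1}g\,\partial_\rho$ is a root derivation in $L$ with ray $\rho$.
\end{lemma}

\begin{proof}
As $c>0$, we have $\sigma\ne\rho$, so $a\ge 0$. The degree of $f^{a+1}g$ takes the value $-1$ on $\rho$, the value $(a+1)c-1\ge0$ on $\sigma$, and non-negative values on the other rays. So it is a root associated with $\rho$.

For any function $h$ we have $[D,h\partial_\sigma]=D(h)\partial_\sigma-chD$ and $[D,hD]=D(h)D$. Hence
$$
(\ad D)^k(g\partial_\sigma)=D^k(g)\,\partial_\sigma-ck\,D^{k-1}(g)\,D\qquad\text{for all } k\ge1.
$$
Since $D^k(g)=a(a-1)\cdots(a-k+1)f^kg$, for $k=a+1$ this element of $L$ is $-c\,(a+1)!\,f^{a+1}g\,\partial_\rho$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{main}]
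Let $\dim_F L<\infty$ and let $C=\{D_1,\ldots,D_l\}\subseteq\DD$ be cyclic in this order. If $\rho_i=\rho_j$ with $1\le i<j\le l$, then $\{D_i,\ldots,D_{j-1}\}$ and its complement in $C$ are both cyclic, and $f_C$ factors accordingly. So we may assume that $\rho_1,\ldots,\rho_l$ are distinct.

Let $R$ be the set of monomials $g$ such that $g\partial_{\rho_1}$ is a root derivation in $L$ with ray $\rho_1$. It contains $f_1$ and spans a finite-dimensional $F$-space; in particular, its elements have only finitely many degrees. Given $g\in R$, start from $g\partial_{\rho_1}$ and apply Lemma~\ref{move} with $D=D_l,D_{l-1},\ldots,D_1$ in turn. This brings us back to the ray $\rho_1$ and defines a map
$$
T\colon R\to R,\qquad T(g)=f_1^{a_1+1}\cdots f_l^{a_l+1}\,g,
$$
where the integers $a_i\ge0$ depend only on $\deg g$. Two of the iterates $T^k(f_1)$ have the same degree. So there are $g\in R$ and $r\ge1$ such that
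$$
T^r(g)=hg,\qquad h=f_1^{d_1}\cdots f_l^{d_l},\qquad d_1,\ldots,d_l>0,\qquad \deg h=0.
$$
Then $T^r$ multiplies by $h$ every element of $R$ of the same degree as $g$. Thus $g,hg,h^2g,\ldots$ all lie in $R$. They are linearly dependent over $F$, so $h$ is algebraic over $F$.

As the rays are distinct, $0=\langle\rho_{i+1},\deg h\rangle\ge d_i-d_{i+1}$ for all $i$ modulo $l$. Hence all $d_i$ are equal, and $h$ is a positive power of $f_C$. Therefore $f_C$ lies in $K_0$ and is algebraic over $F$, which gives $f_C\in F$.
\end{proof}

We turn to sufficiency. By a \emph{commutator} we mean an iterated bracket of one or more elements of $\DD$; the commutators span $L$ over $F$. For $p\in\ZZ_{\ge0}^m$ put $f^p=f_1^{p_1}\cdots f_m^{p_m}$.

\begin{lemma}\label{pole}
Let $E$ be a nonzero commutator in which each $D_i$ occurs $p_i$ times. Then $E=f^p\partial_v$ for some $v\in N$, and $\langle\rho,\deg f^p\rangle\ge-1$ for all $\rho\in\Sigma(1)$.
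\end{lemma}

\begin{proof}
The first claim follows from \eqref{bracket}. Let $A$ be the $K_0$-span of all $\chi^u$ with $\langle\rho,u\rangle\ge0$. Every $D_i$ preserves $A$: if $\rho_i\ne\rho$, it does not lower $\langle\rho,u\rangle$, and if $\rho_i=\rho$, it lowers $\langle\rho,u\rangle$ by one but kills $\chi^u$ when $\langle\rho,u\rangle=0$. Hence $E$ preserves $A$. Since $\rho$ is primitive, the vectors $u$ with $\langle\rho,u\rangle=1$ generate $M$, so one of them has $\langle v,u\rangle\ne0$. For this $u$ we get $f^p\chi^u\in A$, which is the second claim.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main}]
Assume that $f_C\in F$ for all cyclic $C\subseteq\DD$, and fix an integer $b\ge1$ with $\langle\rho_i,e_j\rangle\le b$ for all $i,j$. Let $E=f^p\partial_v$ be as in Lemma~\ref{pole}. As long as the derivations $D_i$ with positive exponent include a cyclic subset $C$, lower the exponents of the members of $C$ by one. Each step divides the monomial by $f_C\in F^\times$. We end with a vector $q\in\ZZ^m_{\ge0}$ such that $f^p\in F^\times f^q$ and $\{D_i\mid q_i>0\}$ has no cyclic subset.

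In other words, the oriented graph on $\{i\mid q_i>0\}$ with an arrow $j\to i$ whenever $\langle\rho_i,e_j\rangle>0$ is acyclic. Renumber $\DD$ so that the vertices are $1,\ldots,s$ and $j<i$ for every arrow $j\to i$. For $i\le s$, Lemma~\ref{pole} gives
$$
-1\le\langle\rho_i,\deg f^p\rangle=\langle\rho_i,\deg f^q\rangle\le-q_i+b\,(q_1+\ldots+q_{i-1}).
$$
By induction, $q_i\le(b+1)^{i-1}$. So all coordinates of $q$ are at most $B=(b+1)^{m-1}$, a number independent of $E$. Hence $L$ lies in the $F$-span of the finitely many derivations $f^q\partial_v$ with $q\in\{0,\ldots,B\}^m$ and $v$ in a fixed basis of $N$.
\end{proof}

\begin{remark}
The proof of the displayed equivalence uses only that $F$ has characteristic zero and is algebraically closed in $K_0$. In particular, $F=K_0$ may be any field of characteristic zero, as in \cite{AGL}.
\end{remark}

\section{A decomposition of type A}\label{s4}

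The following description, due to \cite[Propositions~4.4, 5.8 and~5.10]{ALS}, is a step in the original proof of the criterion. It is also what is needed for the application to vertical group actions in \cite[Section~6]{ALS}. It played no role above, and we now deduce it from the criterion. The functions $z_\rho$ below are the potentials of \cite[Section~4]{ALS}.

\begin{proposition}
Suppose that $L=\Lie_F(\DD)$ has finite dimension, and let $\DD'$ be the union of the cyclic subsets of $\DD$. Then $L=\Lie_F(\DD')\ltimes\nf$ with a nilpotent ideal $\nf$, and $\Lie_F(\DD')$ is a direct sum of algebras $\slf_r(F)$.
\end{proposition}

\begin{proof}
The commutators that involve an element of $\DD\setminus\DD'$ span an ideal $\nf$, and $L=\Lie_F(\DD')+\nf$. In the proof of sufficiency we have $p_i=q_i\le B$ whenever $D_i\notin\DD'$. So every bracket of more than $mB$ elements of $\nf$ vanishes, and $\nf$ is nilpotent.

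By Theorem~\ref{main}, for each $D_i\in\DD'$ there is a ray $\rho_i^+$ with $\langle\rho,e_i\rangle=\delta_{\rho,\rho_i^+}-\delta_{\rho,\rho_i}$ for all $\rho\in\Sigma(1)$. Regard $D_i$ as an arrow $\rho_i\to\rho_i^+$ labelled by $f_i$. Every arrow lies on a closed oriented path, so the components of the resulting graph are strongly connected. A closed oriented path splits into cyclic subsets, so the product of its labels is in $F^\times$.

Choose a base vertex in each component, and let $z_\rho$ be the product of the labels along some oriented path from the base vertex to $\rho$. Closing up by a path from $\rho_i^+$ to the base vertex, we see that $z_{\rho_i}f_i\in F^\times z_{\rho_i^+}$. For $\sigma,\rho$ in the same component put $E_{\sigma\rho}=(z_\sigma/z_\rho)\,\partial_\rho$; then $D_i\in F^\times E_{\rho_i^+\rho_i}$. The degree of $z_\sigma/z_\rho$ takes the value $\delta_{\tau,\sigma}-\delta_{\tau,\rho}$ on a ray $\tau$, so \eqref{bracket} gives
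$$
[E_{\sigma\rho},E_{\sigma'\rho'}]=\delta_{\rho,\sigma'}E_{\sigma\rho'}-\delta_{\rho',\sigma}E_{\sigma'\rho}.
$$
Thus the $E_{\sigma\rho}$ are the images of the matrix units under a homomorphism defined on $\bigoplus_j\glf_{r_j}(F)$, where $r_j\ge2$ are the numbers of vertices of the components. By strong connectedness, the matrix units corresponding to the arrows generate $\bigoplus_j\slf_{r_j}(F)$. The homomorphism is nonzero on each of these simple summands, so it maps their sum isomorphically onto $\Lie_F(\DD')$. Being semisimple, this subalgebra meets $\nf$ trivially.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGL}
I.~Arzhantsev, S.~Gaifullin, and V.~Lopatkin. \emph{On finite-dimensional homogeneous Lie algebras of derivations of polynomial rings}. Izv. Ross. Akad. Nauk Ser. Mat. 89 (2025), no.~3, 5--22; arXiv:2408.05627.

\bibitem{ALS}
I.~Arzhantsev, A.~Liendo, and T.~Stasyuk. \emph{Lie algebras of vertical derivations on semiaffine varieties with torus actions}. J. Pure Appl. Algebra 225 (2021), no.~2, article 106499; arXiv:1902.01523.

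\bibitem{AZ}
I.~Arzhantsev and M.~Zaidenberg. \emph{Tits-type alternative for groups acting on toric affine varieties}. Int. Math. Res. Not. IMRN 2022, no.~11, 8162--8195; arXiv:2003.00037.

\bibitem{Be}
M.~A.~Belabbas. \emph{Rigidity for Lie algebras of locally finite derivations}. Preprint (2026), arXiv:2608.12567.

\bibitem{De}
M.~Demazure. \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}. Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.

\bibitem{Li}
A.~Liendo. \emph{$\GA$-actions of fiber type on affine $\TT$-varieties}. J. Algebra 324 (2010), 3653--3665.

\end{thebibliography}

\end{document}
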